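\documentclass[]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{On exponential tails and ergodicity of crystal growth processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Gates--Westcott model a column with $k$ higher neighbours grows at rate $\beta_k$. For $n$ columns on a line or a circle and $\beta_0<\beta_1<\beta_2$, Andjel, Menshikov and Sisko asked whether the exponential decay rate of the invariant distribution stays bounded away from zero as $n\to\infty$. We show that on the circle it does, and that on the line it does if and only if $\beta_1$ exceeds the harmonic mean of $\beta_0$ and $\beta_2$. We also determine all monotone deposition and evaporation rates for which the model is ergodic on a box or a torus of arbitrary dimension.
\end{abstract}

\section{Introduction and main results}

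The surface of a growing crystal is a non-reversible Markov chain with many unbounded coordinates, and its invariant distribution is known only in exceptional cases. This paper deals with the following model, which goes back to Gates and Westcott \cite{gw1,gw2}. Let $G$ be a finite connected graph with vertex set $\Lambda$, $|\Lambda|\ge 2$. A vector $x\in\mathbb Z^\Lambda$ lists the heights of columns standing on the vertices. Put
\[ V_i(x):=\#\{j\sim i: x_j>x_i\}\ ,\qquad W_i(x):=\#\{j\sim i: x_j\ge x_i\}\ . \]
With $e_i$ the $i$th unit vector, the process $X=(X_t)_{t\ge0}$ makes the transitions
\[ x\to x+e_i \ \text{ at rate } \beta_{V_i(x)}\ ,\qquad x\to x-e_i \ \text{ at rate } \gamma_{W_i(x)}\ . \]
Throughout we assume that neighbouring particles favour deposition and hinder evaporation:
\begin{align} 0<\beta_0\le\beta_1\le\cdots\le K\ ,\qquad K\ge\gamma_0\ge\gamma_1\ge\cdots\ge0 \label{mono}\end{align}
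with some $K<\infty$.

The {\em shape} of $x$ is its class modulo multiples of $\mathbf 1=(1,\ldots,1)$. We measure it by $\osc x:=\max x-\min x$. The shapes $H_t$ of $X_t$ form an irreducible Markov chain $H$. We call it {\em exponentially ergodic} if it has an invariant distribution $\pi$ and there are $\theta,c,c'>0$ such that for all $x$ and $t$
\[ \pi(e^{\theta\osc})<\infty\ ,\qquad \|\mathbf P_x(H_t\in\cdot)-\pi\|_{TV}\le c'e^{\theta\osc x-ct}\ . \]

Most work concerns the one-dimensional case, in which $G$ is a cycle (periodic boundary conditions) or a path (zero boundary conditions) with vertices $1,\ldots,n$ and
\begin{align} \gamma_0=0\ ,\qquad 0<\beta_0<\beta_1<\beta_2\ . \label{strict}\end{align}
For cycles, Gates and Westcott found the invariant distribution when $\beta_1=(\beta_0+\beta_2)/2$, see \cite{gw1}, and proved positive recurrence under conditions depending on $n$, see \cite{gw2}. Andjel, Menshikov and Sisko \cite[Theorems 1.1 and 1.2]{ams} showed that under \eqref{strict} the shape is positive recurrent for all paths and cycles, and that the invariant distribution $\pi_n$ has exponential tails. Thus the decay rate
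\[ \alpha_n:=\sup\{\theta\ge0:\ \pi_n(e^{\theta|x_i-x_j|})<\infty \text{ for all } i\sim j\} \]
is positive. In their introduction they pose the problem whether \eqref{strict} implies a positive lower bound for this rate which is valid for all $n$. Our first theorem solves it. The answer involves the boundary conditions and the harmonic mean
\[ \eta:=\frac{2\beta_0\beta_2}{\beta_0+\beta_2}\ . \]

\paragraph{Theorem 1.} {\em Assume \eqref{strict}.

{\rm (i)} For cycles, and in case $\beta_1>\eta$ also for paths, there is a $\theta>0$ depending only on $\beta_0,\beta_1,\beta_2$ such that $\pi_n(e^{\theta\osc})<\infty$ for all $n$. In particular
\[ \inf_n\alpha_n>0\ . \]

{\rm (ii)} For paths with $\beta_1\le\eta$ we have for all $n\ge4$ and $k\in\mathbb N_0$}
\[ \alpha_n\le\frac4n\qquad\text{and}\qquad \pi_n(x_{n-1}-x_n\le k)\le\frac{\beta_1}{\beta_1-\beta_0}\cdot\frac{k+1}{n+1}\ . \]

\medskip
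A three-dimensional crystal grows on a planar grid, and there even positive recurrence has, to our knowledge, remained open. The sufficient conditions in \cite{gw2} become very restrictive for large grids. Theorem 1.3 of \cite{ams} admits any graph, but requires that the higher of two adjacent columns never grows faster than the lower one. For strictly increasing $\beta_k$ this fails once a vertex has three neighbours. The later results of Ezanno \cite{ez} concern paths with non-monotone rates.

Our second theorem settles this question in every dimension. Let $G$ be the Cartesian product of a box $Q=\prod_{k=1}^d\{1,\ldots,n_k\}\subset\mathbb Z^d$, where $d\ge0$ and $n_k\ge2$, with a finite connected vertex-transitive graph $G_0$. Either factor may be a single vertex, so that boxes, cylinders and tori are included.

\paragraph{Theorem 2.} {\em Let $G$ be such a product, let $\delta$ be its smallest degree, and assume \eqref{mono}. If
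\begin{align} \beta_0<\beta_\delta\quad\text{or}\quad\gamma_0>\gamma_\delta\ , \label{nonconst}\end{align}
then $H$ is exponentially ergodic. Otherwise $H$ is not positive recurrent.}

\medskip
For pure deposition the exact condition is thus $\beta_0<\beta_2$ on a planar rectangle and $\beta_0<\beta_4$ on a two-dimensional torus, whatever their size.

\paragraph{Remarks.} 1. In Theorem 1 (i) it is the decay rate which is uniform in $n$. We do not claim that the constant in front of the exponential is uniform as well. In (ii) no uniform tail bound of any kind can hold, since the last height difference is not tight.

2. At $\beta_1=\eta$ the crystal on a cycle grows exactly at the speed $\beta_1$ of a steep staircase. For $\beta_1>\eta$ it is slower and for $\beta_1<\eta$ it is faster, see formula \eqref{cycle} below.

3. Theorem 2 covers the kinetic solid-on-solid model without surface diffusion \cite{gb}, where $\beta_k$ is constant and $\gamma_k$ decreases geometrically.

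4. Some assumption on the graph is needed. We shall see that Theorem 2 fails for a connected set of five points in $\mathbb Z^2$. \qed

\medskip
Both proofs start from the observation that a configuration with large oscillation falls apart into an upper and a lower block, which for a long time evolve independently. For intervals such comparisons were used in \cite{ams,ez}. In section 2 we turn them into a criterion in terms of growth rates of blocks. It is a stochastic counterpart of Lins' condition \cite[Section 3]{li} for eigenvectors of monotone homogeneous maps. In section 3 we verify it uniformly in $n$ by means of Lyapunov functions built from
\[ \sum_i f(x_i)\pm\frac q2\sum_i|f(x_i)-f(x_{i+1})|\ ,\qquad q=1-\frac{\beta_1}{\beta_2}\ . \]
In section 4 we verify it in any dimension by moving one block until it touches the other, in the manner of the sliding method for elliptic equations \cite{bn}. The example announced in Remark 4 is given in section 5.

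\section{A criterion for ergodicity}

A {\em block} is a pair $S=(A,w)$, where $A$ is a finite non-empty set of vertices of some graph and $w\in\mathbb N_0^A$. We regard $w_i$ as a number of infinitely high neighbours of $i$, called {\em walls}. The process of the block lives on $\mathbb Z^A$ and has the deposition and evaporation rates
\[ u_i(x)=\beta_{V_i(x)+w_i}\ ,\qquad r_i(x)=\gamma_{W_i(x)+w_i}\ , \]
where $V_i$ and $W_i$ count only neighbours in $A$. We write $L$ for its generator and $X^S$ for the process started at $0$. Recurrence properties of a block refer to its shape. The original model is the block $(\Lambda,0)$.

For $\emptyset\ne C\subset A$ we define two blocks on $C$. The block $S_C$ keeps the numbers $w_i$. In the block $S^C$ they are increased by $\#\{j\in A\setminus C:j\sim i\}$. Thus the columns outside $C$ are put at height $-\infty$ and $+\infty$, respectively. We call $C$ {\em proper} if $\emptyset\neq C\ne A$.

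All processes are driven by the same clocks. Each vertex has an independent Poisson clock of rate $2K$, whose rings carry independent marks $U$, uniform on $(0,2K)$. At a ring at $i$ the column goes up if $U<u_i(x)$ and down if $U>2K-r_i(x)$. Increments are dominated by the number of rings, which provides all the integrability needed below.

For $S=(A,w)$ and $S'=(B,w')$ we write $S\preceq S'$ if $A\cap B\ne\emptyset$ and
\[ w_i+\#\{j\in A\setminus B:j\sim i\}\le w_i'\quad\text{for all } i\in A\cap B\ . \]
In particular $S\preceq S$, $S_C\preceq S$ and $S\preceq S^C$.

\paragraph{Lemma 1.} {\em Let $Y$ and $Z$ be processes of blocks $S\preceq S'$. If $Y_0\le Z_0$ on $A\cap B$, then $Y_t\le Z_t$ on $A\cap B$ for all $t$.}

\begin{proof}
Let the states fulfil $y\le z$ on $A\cap B$, and let the clock of $i\in A\cap B$ ring. The two columns cannot move in opposite directions, so only the case $y_i=z_i$ matters. Then $V_i(y)+w_i\le V_i(z)+w_i'$, and likewise for $W_i$. Hence $u_i(y)\le u_i'(z)$ and $r_i(y)\ge r_i'(z)$, and the order is preserved.
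\end{proof}

For $\theta>0$ define the growth rates
\[ \lambda_\theta(S):=\lim_{t\to\infty}\frac{\log\mathbf E[e^{\theta\max X^S_t}]}{\theta t}\ ,\qquad \mu_\theta(S):=-\lim_{t\to\infty}\frac{\log\mathbf E[e^{-\theta\min X^S_t}]}{\theta t}\ , \]
and let $\lambda_0(S)$ and $\mu_0(S)$ be the limits of $\mathbf E[\max X^S_t]/t$ and $\mathbf E[\min X^S_t]/t$. These limits exist by subadditivity, as one sees by applying Lemma 1 and the Markov property to $(\min x)\mathbf 1\le x\le(\max x)\mathbf 1$. Lemma 1 also gives
\begin{align} \lambda_\theta(S_C)\le\lambda_\theta(S)\ ,\qquad \mu_\theta(S^C)\ge\mu_\theta(S)\ . \label{monorate}\end{align}

Suppose that $S$ is positive recurrent with invariant distribution $\pi$. By the ergodic theorem and the law of large numbers for martingales, $X^S_t(i)/t\to\pi(u_i-r_i)$ a.s. and in mean. The limit does not depend on $i$, since $\osc X^S_t$ is tight. We call it the {\em speed}:
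\begin{align} v(S):=\pi(u_i-r_i)=\lambda_0(S)=\mu_0(S)\ . \label{speed}\end{align}
Moreover, by invariance of $\pi$, every function $\varphi\ge0$ of the shape satisfies
\begin{align} \sup_t\mathbf E[\varphi(X^S_t)]\le\pi(\varphi)/\pi(\{0\})\ . \label{flat}\end{align}

\paragraph{Lemma 2.} {\em Let $|A|\ge2$, $\theta\ge0$, and let $\lambda>\lambda_\theta(S_C)$ and $\mu<\mu_\theta(S^C)$ for all proper $C$. Then there are $T,R>0$ such that $\osc x\ge R$ implies
\[ \mathbf E_x[\max X_T]\le\max x+\lambda T\ ,\qquad \mathbf E_x[\min X_T]\ge\min x+\mu T \]
in case $\theta=0$, and in case $\theta>0$}
\[ \mathbf E_x[e^{\theta\max X_T}]\le e^{\theta(\max x+\lambda T)}\ ,\qquad \mathbf E_x[e^{-\theta\min X_T}]\le e^{-\theta(\min x+\mu T)}\ . \]

\begin{proof}
If $\osc x\ge R$, then there is a proper $C$ whose columns exceed all the others by at least $R/|A|$. Let $N$ be the number of rings in $A$ up to time $T$. On the event $N<R/|A|$ the columns in $C$ remain strictly above the others. The two parts then follow the rules of $S_C$ and $S^{A\setminus C}$, and Lemma 1 yields
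\begin{align} \max X_T\le\max x+\max X_T^{S_C}\ ,\qquad \min X_T\ge\min x+\min X_T^{S^{A\setminus C}}\ . \label{split}\end{align}
In any case maximum and minimum change by at most $N$. Choose $T$ so large that the asserted inequalities hold strictly for all the processes $X^{S_C}$ and $X^{S^C}$, respectively. Then choose $R$ so large that $\mathbf E[2N+e^{\theta N};N\ge R/|A|]$ is smaller than the finitely many margins.
\end{proof}

\paragraph{Lemma 3.} {\em Let $\theta\ge0$ and suppose that
\begin{align} \lambda_\theta(S_C)<\mu_\theta(S^{A\setminus C})\quad\text{for all proper } C\ . \label{crit}\end{align}
Then $S$ is exponentially ergodic, and $\pi(e^{\theta\osc})<\infty$.}

\begin{proof}
We may assume $|A|\ge2$. The variable $D_C:=\max X_T^{S_C}-\min X_T^{S^{A\setminus C}}$ is a difference of independent terms. If $\theta>0$, then \eqref{crit} gives a $T$ with $\mathbf E[e^{\theta D_C}]<1$ for all proper $C$. If $\theta=0$, it gives a $T$ with $\mathbf E[D_C]<0$, and we reach the same conclusion after replacing $\theta$ by a small positive number. By \eqref{split}, for $\osc x\ge R$ and $R$ large,
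\[ \mathbf E_x[e^{\theta\osc X_T}]\le e^{\theta\osc x}\Big(\max_C\mathbf E[e^{\theta D_C}]+\mathbf E[e^{\theta N};N\ge R/|A|]\Big)\le\rho\, e^{\theta\osc x} \]
with some $\rho<1$. Only finitely many shapes have $\osc x<R$. Now an irreducible aperiodic chain with $P\varphi\le\rho\varphi$ outside a finite set and $P\varphi<\infty$ on it, where $\varphi\ge1$, has an invariant distribution with $\pi(\varphi)<\infty$, and $\|P^k(x,\cdot)-\pi\|_{TV}\le c\,\varphi(x)\rho_1^k$ for some $\rho_1<1$ (see \cite{mt}, Theorems 14.3.7 and 15.0.1). We apply this to $(H_{kT})_{k\ge0}$. By uniqueness $\pi$ is invariant for $H$, and the distance to $\pi$ is non-increasing in $t$.
\end{proof}

\section{Proof of Theorem 1}

Assume \eqref{strict}. Let $I_m$, $J_m'$ and $J_m$ be the blocks on the path $\{1,\ldots,m\}$ with no wall, with a wall at the left end, and with a wall at each end. We set $x_0$ and $x_{m+1}$ equal to $+\infty$ at a wall and to $-\infty$ otherwise. In this section $V_i$ includes the walls.

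Let $S=(\Lambda,0)$ and let $C$ be proper. Then $S_C$ consists of independent blocks of type $I$. For a cycle $S^{\Lambda\setminus C}$ consists of blocks of type $J$, while for a path type $J'$ and its mirror image may also occur. Since $\lambda_\theta$ is the maximum and $\mu_\theta$ the minimum of the values for the components, it suffices to compare these intervals. Note that $\mu_\theta(J_m)\ge\mu_\theta(J_m')$ by Lemma 1.

\paragraph{Lemma 4.} {\em For $0<\theta\le1$ and all $m$}
\[ \lambda_\theta(I_m)\le\beta_1(1+\theta)\ ,\qquad \mu_\theta(J'_m)\ge\beta_1(1-\theta)\ . \]

\begin{proof}
In $I_m$ we have $u_i\le\beta_1$ unless $x_{i+1}>x_i$. In $J_m'$ we have $u_i\ge\beta_1$ unless $x_{i-1}\le x_i$. Hence, respectively,
\begin{align*}
Le^{\theta x_i}&\le(e^\theta-1)(\beta_1e^{\theta x_i}+\beta_2e^{\theta x_{i+1}})\ ,\\
Le^{-\theta x_i}&\le-(1-e^{-\theta})\beta_1(e^{-\theta x_i}-e^{-\theta x_{i-1}})\ .
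\end{align*}
Both systems are triangular. Thus the expectations are bounded by polynomials in $t$ times $\exp(\beta_1(e^{\pm\theta}-1)t)$. Now use $e^z-1\le z+z^2$ for $|z|\le1$.
\end{proof}

These bounds just miss \eqref{crit}. To improve them put
\[ q:=1-\frac{\beta_1}{\beta_2}\in(0,1)\ ,\qquad \kappa:=\beta_1-\beta_0(1+q)=\Big(1+\frac{\beta_0}{\beta_2}\Big)(\beta_1-\eta)\ . \]
Then
\begin{align} \beta_k\big(1+q(1-k)\big)=\beta_1-\kappa 1_{\{k=0\}}\ ,\qquad k=0,1,2\ . \label{key}\end{align}

\paragraph{Lemma 5.} {\em Let $\kappa\ne0$. Then there is a $\theta\in(0,1]$ such that for all $m$}
\[ \lambda_\theta(I_m)\le\beta_1(1-2\theta)\ \text{ if }\kappa>0\ ,\qquad \mu_\theta(J_m)\ge\beta_1(1+2\theta)\ \text{ if }\kappa<0\ . \]

\begin{proof}
Let $\sigma$ be the sign of $\kappa$. We consider $I_m$ if $\sigma=1$ and $J_m$ if $\sigma=-1$. All restrictions on $\theta\le1$ will be independent of $m$. Put $f_i:=e^{\sigma\theta x_i}$, so that $f_0=f_{m+1}=0$, and
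\[ D_i:=\big(\max(x_{i-1},x_{i+1})-x_i\big)^+\in\mathbb N_0\cup\{\infty\}\ . \]
Thus $D_i=0$ if and only if $V_i=0$. Fix $\omega\in(0,1)$ with $\beta_0((e\omega)^{-1}-1)\ge2\beta_2+1$ and let
\[ s:=\sum_{i=1}^mf_i\ ,\quad \tau:=\sum_{i=0}^m|f_i-f_{i+1}|\ ,\quad p:=\sum_{i=1}^mf_i1_{\{D_i=0\}}\ ,\quad g:=\sum_{i=1}^mf_i\omega^{D_i}\ . \]

A deposition at $i$ changes $s$ by $(e^{\sigma\theta}-1)f_i$. It moves $f_i$ towards the values of the $V_i$ higher neighbours without passing them, and away from the values of the other $2-V_i$. So it changes $\tau$ by $\sigma(e^{\sigma\theta}-1)f_i(2-2V_i)$. From \eqref{key} we get
\begin{align} L\Big(s+\frac{\sigma q}2\tau\Big)=(e^{\sigma\theta}-1)(\beta_1s-\kappa p)\le(\sigma\theta+\theta^2)\beta_1s-\frac{\theta|\kappa|}2p\ . \label{Ls}\end{align}

Next consider the term $f_i\omega^{D_i}$. A deposition at $i$ or at a neighbour decreases it by at most its value. If $1\le D_i<\infty$, then a deposition at $i$ multiplies it by at least $(e\omega)^{-1}$. By the choice of $\omega$ we have $L(f_i\omega^{D_i})\ge f_i\omega^{D_i}$ for $D_i\ge1$, whereas $L(f_i\omega^{D_i})\ge-3\beta_2f_i$ for $D_i=0$. Therefore
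\begin{align} Lg\ge g-(3\beta_2+1)p\ . \label{Lg}\end{align}

With $a:=|\kappa|/(6\beta_2+2)$ define
\[ \Psi:=s+\frac{\sigma q}2\tau-\theta ag\ ,\qquad \nu:=\beta_1(\sigma\theta-2\theta^2)\ . \]
By \eqref{Ls} and \eqref{Lg}, $L\Psi\le(\sigma\theta+\theta^2)\beta_1s-\theta ag$. For small $\theta$ we have $\sigma\nu\ge\beta_1\theta/2$ and $\nu\le1/2$, and consequently
\[ \nu\Psi-L\Psi\ge\theta\Big(\frac{\beta_1q}4\tau+\frac a2g-3\beta_1\theta s\Big)\ . \]
If $D_i\ge1$, then the edge from $i$ to its highest neighbour contributes at least $f_i(1-e^{-\theta D_i})$ to $\tau$. Different $i$ give different edges, because $i$ is the strictly lower end. It follows that
\[ \nu\Psi-L\Psi\ge\theta\sum_{i=1}^mf_i\Big(\frac{\beta_1q}4(1-e^{-\theta D_i})+\frac a2\omega^{D_i}-3\beta_1\theta\Big)\ . \]
Let $\theta\le q/24$ and $6\beta_1\theta\le a\omega^{24/q}$. For $D_i\ge24/q$ the first term in the bracket is at least $3\beta_1\theta$, and for $D_i<24/q$ the second one is. Hence $L\Psi\le\nu\Psi$.

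Finally $\tau\le2s$ and $g\le s$, so $\Psi\ge(1-q)s/2$ for small $\theta$. Thus $\mathbf E_0[s(X_t)]=O(e^{\nu t})$ for each $m$. As $s$ dominates $e^{\theta\max x}$ for $\sigma=1$ and $e^{-\theta\min x}$ for $\sigma=-1$, the lemma follows.
\end{proof}

For $\kappa=0$ the speeds of $I_m$ and $J_m$ differ from $\beta_1$ only by terms of order $1/m$. However, a suitable average of the heights has a variance of the same order per unit time, and this is enough.

\paragraph{Lemma 6.} {\em Let $\kappa=0$ and $\theta=q/4$. Then $\lambda_\theta(I_m)<\beta_1<\mu_\theta(J_m)$ for all $m$.}

\begin{proof}
Again let $\sigma=1$ for $I_m$ and $\sigma=-1$ for $J_m$. Set
\[ F(x):=\frac1{m+\sigma q}\Big(\sum_{i=1}^mx_i+\frac q2\sum_{i=1}^{m-1}|x_i-x_{i+1}|+\frac{\sigma q}2(x_1+x_m)\Big)\ . \]
Then $F(0)=0$, $F(x+\mathbf 1)=F(x)+1$ and
\[ \Delta_i:=F(x+e_i)-F(x)=\frac{1+q(1-V_i)}{m+\sigma q}>0\ . \]
These properties imply $\min x\le F(x)\le\max x$ and $\Delta_i\le1$. Since also $\Delta_i\le2/(m-1)$ for $m\geq 3$, we have $\Delta_i\le3/m$ for all $m$. By \eqref{key}, whatever the value of $\kappa$,
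\begin{align} LF=\frac{m\beta_1-\kappa\,\#\{i:V_i=0\}}{m+\sigma q}\ . \label{LF}\end{align}
For $\kappa=0$ the inequality $e^z-1\le z+z^2$ now gives
\[ Le^{\sigma\theta F}\le\sigma\theta\rho_m\,e^{\sigma\theta F}\qquad\text{with}\quad\rho_m:=\beta_1\frac{m+3\sigma q/4}{m+\sigma q}\ . \]
Hence $\mathbf E_0[e^{\sigma\theta F(X_t)}]\le e^{\sigma\theta\rho_mt}$, where $\rho_m<\beta_1$ for $\sigma=1$ and $\rho_m>\beta_1$ for $\sigma=-1$.

For $m=1$ we have $F(x)=x_1$, and the claim follows. Let $m\ge2$ and $\sigma=1$. By induction there is a $\lambda<\beta_1$ exceeding $\lambda_\theta(I_k)$ for all $k<m$, and Lemma 2 applies to $I_m$ with this $\lambda$. If $\osc x<R$, then $\max x\le F(x)+R$. Therefore $b_k:=\mathbf E_0[e^{\theta\max X_{kT}}]$ fulfils
\[ b_{k+1}\le e^{\theta\lambda T}b_k+c\,e^{\theta\rho_mkT} \]
with $c$ independent of $k$. Thus $\lambda_\theta(I_m)\le\max(\lambda,\rho_m)<\beta_1$.

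For $\sigma=-1$ the blocks $(J_m)^C$ with proper $C$ consist of blocks $J_k$, $k<m$. So Lemma 2 applies with some $\mu>\beta_1$, and the same recursion for $\mathbf E_0[e^{-\theta\min X_{kT}}]$ yields $\mu_\theta(J_m)\ge\min(\mu,\rho_m)>\beta_1$.
\end{proof}

We can now prove (i). If $\kappa>0$, then Lemmas 4 and 5 give $\lambda_\theta(I_k)<\mu_\theta(J_m')\le\mu_\theta(J_m)$ for all $k,m$. If $\kappa<0$, they give $\lambda_\theta(I_k)<\mu_\theta(J_m)$, and if $\kappa=0$, this follows from Lemma 6. In all cases of (i) condition \eqref{crit} therefore holds with a $\theta>0$ not depending on $n$, and Lemma 3 applies.

For (ii) let $\kappa\le0$. The block $I_m$ is positive recurrent by \cite{ams}, or by Theorem 2. From \eqref{LF} with $\sigma=1$ and from $F(x)\le\max x$ we obtain
\begin{align} v(I_m)\ge\frac{m\beta_1}{m+q}\ge\beta_1\Big(1-\frac1{m+1}\Big)\ . \label{vlow}\end{align}
Let $X=X^{I_n}$, $Y=X^{I_{n-1}}$ and $h(x):=x_{n-1}-x_n$. By Lemma 1, $X_t(n-1)\ge Y_t(n-1)$. Also $X_t(n)$ is at most the number of marks below $\beta_1$ at the vertex $n$, a Poisson variable independent of $Y$. Jensen's inequality gives
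\[ \mathbf E[e^{\theta h(X_t)}]\ge\exp\big(\theta\,\mathbf E[Y_t(n-1)]-\beta_1(1-e^{-\theta})t\big)\ . \]
For $\theta=4/n\le1$ we have $(1-e^{-\theta})/\theta\le1-\theta/3<1-1/n$. By \eqref{vlow} the right-hand side then tends to infinity. In view of \eqref{flat} this means $\pi_n(e^{\theta h})=\infty$, so $\alpha_n\le4/n$.

Next, \eqref{speed} for $i=n$ reads $v(I_n)=\beta_1-(\beta_1-\beta_0)\pi_n(h\le0)$. Together with \eqref{vlow} this is the second estimate of (ii) for $k=0$. For $k\ge0$ the difference $h$ moves from $k$ to $k+1$ at a rate at most $\beta_1$, and back at the rate $\beta_1$. In equilibrium both flows agree, so $\pi_n(h=k+1)\le\pi_n(h=k)$. Hence $\pi_n(h\le k)\le(k+1)\pi_n(h\le0)$, which completes the proof.

\section{Proof of Theorem 2}

The graph has at least two vertices of degree $\delta$. If \eqref{nonconst} fails, their heights are independent random walks. Their difference is not tight, so $H$ is not positive recurrent.

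For the converse we verify \eqref{crit} with $\theta=0$. Call a block $S$ {\em minimal} if $\lambda_0(S_C)<\lambda_0(S)$ for all proper $C$, or if $\mu_0(S^C)>\mu_0(S)$ for all proper $C$. Minimal blocks possess a substitute for the explicit function in Lemma 6.

\paragraph{Lemma 7.} {\em A minimal block $S=(A,w)$ is exponentially ergodic. Moreover there is a function $F$ on $\mathbb Z^A$, strictly increasing in each coordinate, such that}
\[ F(0)=0\ ,\qquad F(x+\mathbf 1)=F(x)+1\ ,\qquad LF=v(S)\ . \]

\begin{proof}
For $|A|=1$ take $F(x)=x$. Let $|A|\ge2$ and, say, $\lambda_0(S_C)<\lambda<\lambda_0(S)$ for all proper $C$. Take $T,R$ from Lemma 2. If $S$ were not positive recurrent, then $\mathbf P(\osc X^S_{kT}<R)\to0$, and so
\[ \limsup_k\mathbf E[\max X^S_{(k+1)T}-\max X^S_{kT}]\le\lambda T\ . \]
This contradicts $\lambda<\lambda_0(S)$. Thus \eqref{speed} holds, and with \eqref{monorate}
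\[ \lambda_0(S_C)<\lambda_0(S)=\mu_0(S)\le\mu_0(S^{A\setminus C})\ . \]
Lemma 3 gives exponential ergodicity. For the second kind of minimality use the minimum in place of the maximum.

Write $v=v(S)$, fix $i\in A$ and let
\[ F(x):=\lim_{t\to\infty}\big(\mathbf E_x[X_t(i)]-\mathbf E_0[X_t(i)]\big)\ . \]
The limit exists, because the derivative $\mathbf E_x[(u_i-r_i)(X_t)]$ of $\mathbf E_x[X_t(i)]$ converges exponentially fast to $v$. Clearly $F(0)=0$ and $F(x+\mathbf 1)=F(x)+1$. By Lemma 1, $F$ is non-decreasing, and the difference under the limit lies between $\min x$ and $\max x$. The Markov property and dominated convergence yield $\mathbf E_x[F(X_t)]=F(x)+vt$, that is $LF=v$.

Suppose that $F(x+e_j)=F(x)$ for some $x$ and $j$. Start $X$ at $x$ and $X'$ at $x+e_j$. Then $F(X_1')-F(X_1)$ is non-negative with mean zero, so it vanishes a.s. For any $y\ge x$ there is a positive probability that up to time 1 each clock $k$ rings exactly $y_k-x_k$ times, always with a mark below $\beta_0$. Then $X_1=y$ and $X_1'=y+e_j$. Hence $F(y+e_j)=F(y)$ for $y\ge x$, and after adding multiples of $\mathbf 1$ for all $y$.

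So $F$ is a function on $\mathbb Z^C$ with $C=A\setminus\{j\}$, lying between the minimum and the maximum over $C$. Choosing $x_j$ very low or very high, we see that $LF=v$ also holds for the blocks $S_C$ and $S^C$. Therefore $\lambda_0(S_C)\ge v\ge\mu_0(S^C)$, which contradicts minimality.
\end{proof}

\paragraph{Lemma 8.} {\em Let $S=(A,w)$ and $S'=(B,w')$ be minimal blocks with $S\preceq S'$. Then $v(S)<v(S')$, unless $A=B$ and both blocks have the same rates.}

\begin{proof}
Let $Y=X^S$ and $Z=X^{S'}$. Since $Y_t\le Z_t$ on the non-empty set $A\cap B$, we have $v(S)\le v(S')$. Suppose that both speeds equal $v$. With the functions $F,F'$ from Lemma 7,
\[ M_t:=F(Y_t)-F'(Z_t) \]
is a martingale, and
\[ M_t\le\max Y_t-\min Z_t\le\osc Y_t+\osc Z_t\ . \]
By \eqref{flat} the expectations $\mathbf E[M_t^+]$ are bounded. Thus $M_t$ converges a.s.

Assume that there is a vertex $j\in A\setminus B$. The process $Y$ returns infinitely often to the flat shape. Each time there is the same positive chance that the next ring in $A$ occurs at $j$ with a mark below $\beta_0$. Such a ring does not affect $Z$, and $M$ jumps by $F(e_j)>0$. This happens infinitely often and contradicts convergence. In the same way $B\setminus A$ is empty.

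So $A=B$, and $w\le w'$ gives $u_i\le u_i'$ and $r_i\ge r_i'$. For the generator $L'$ of $S'$,
\begin{align*} L'F(x)-v=\sum_{i\in A}\Big(&(u_i'-u_i)(x)\big(F(x+e_i)-F(x)\big)\\ &+(r_i-r_i')(x)\big(F(x)-F(x-e_i)\big)\Big) \end{align*}
is a bounded non-negative function of the shape. Its mean under the invariant distribution of $S'$ is $\lim_t\mathbf E[F(Z_t)]/t-v=0$. This distribution charges every shape, so the function vanishes. As $F$ is strictly increasing, the rates agree.
\end{proof}

Now assume \eqref{nonconst}, let $S=(\Lambda,0)$ and let $C$ be proper. Choose non-empty sets $A\subset C$ and $B\subset\Lambda\setminus C$ of smallest size such that
\[ \lambda_0(S_A)=\lambda_0(S_C)\ ,\qquad \mu_0(S^B)=\mu_0(S^{\Lambda\setminus C})\ . \]
By \eqref{monorate} the blocks $S_A$ and $S^B$ are minimal. We have to show that $v(S_A)<v(S^B)$.

Regard $G$ as an induced subgraph of the product of $\mathbb Z^d$ and $G_0$. The pairs $\phi=(z,\psi)$ of a translation $z\in\mathbb Z^d$ and an automorphism $\psi$ of $G_0$ act transitively on this product. Among all $\phi$ with $\phi(A)\cap B\ne\emptyset$ take one for which $|z_1|+\cdots+|z_d|$ is smallest, and put $A':=\phi(A)$. The block $(A',0)$ is isomorphic to $S_A$, so it is minimal and has the same speed. The set $A'$ may stick out of $\Lambda$, but we claim that
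\begin{align} \text{no vertex of } A'\cap B\text{ has a neighbour in } A'\setminus\Lambda\ . \label{slide}\end{align}

Indeed, let $i\in A'\cap B$ have a neighbour $j\in A'\setminus\Lambda$. Then $j$ arises from $i$ by a step out of the box, say by increasing the $k$th coordinate from $n_k$ to $n_k+1$. Since $\phi^{-1}(j)\in A\subset\Lambda$, we have $z_k\ge1$. If we decrease $z_k$ by one, the resulting map sends $\phi^{-1}(j)\in A$ to $i\in B$. This contradicts the choice of $\phi$. A step from $1$ to $0$ forces $z_k\le-1$ and is excluded likewise.

The walls of $S^B=(B,w)$ at $i$ are the neighbours of $i$ in $\Lambda\setminus B$. Hence \eqref{slide} shows that $(A',0)\preceq S^B$, and it remains to exclude the exceptional case of Lemma 8. Since $G$ is connected and $B\ne\Lambda$, there is an $i\in B$ with $w_i\ge1$. Let $m$ be its number of neighbours in $B$. If $A'=B$ and the rates agree, then
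\[ \beta_l=\beta_{l+w_i}\ ,\qquad\gamma_l=\gamma_{l+w_i}\qquad\text{for } 0\le l\le m\ . \]
By \eqref{mono} both sequences are then constant up to the index $m+w_i$. This is the degree of $i$ and thus at least $\delta$, contrary to \eqref{nonconst}. Therefore $v(S_A)<v(S^B)$, and Lemma 3 gives the assertion of Theorem 2.

\section{A counterexample}

Assume \eqref{strict} and first consider a cycle of length $n\ge3$, with invariant distribution $\pi_n$. A deposition at $i$ increases
\[ \Phi(x):=\sum_{i=1}^nx_i+\frac q2\sum_{i=1}^n|x_i-x_{i+1}|\ ,\qquad x_{n+1}:=x_1\ , \]
by $1+q(1-V_i)$. So \eqref{key} gives $L\Phi=n\beta_1-\kappa\,\#\{i:V_i=0\}$. Taking time averages and using rotational symmetry we find that the speed of the cycle is
\begin{align} v=\beta_1-\kappa\,\pi_n(V_1=0)\ . \label{cycle}\end{align}
Since $\pi_n(V_1=0)>0$, the difference $v-\beta_1$ has the sign of $\eta-\beta_1$.

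Now let $G$ be this cycle with one further vertex attached by a single edge, and let $\beta_1<\eta$. By Lemma 1 the columns on the cycle grow at least at the speed $v>\beta_1$. The additional column has only one neighbour and grows at a rate at most $\beta_1$. Hence $\liminf_t\osc X_t/t>0$ a.s., and $H$ is transient.

For $n=4$ the graph is realized by the five points $\{0,1\}^2\cup\{(2,0)\}$ of $\mathbb Z^2$, and the rates $(\beta_0,\ldots,\beta_4)=(5,6,10,11,12)$ fulfil $\beta_1<\eta=20/3$. With these strictly increasing rates the shape is exponentially ergodic on every rectangle, yet transient on this connected set.

\begin{thebibliography}{9}

\bibitem{ams} E.D. Andjel, M.V. Menshikov and V.V. Sisko, Positive recurrence of processes associated to crystal growth models. {\em Ann. Appl. Probab.} {\bf 16} (2006), 1059--1085.

\bibitem{bn} H. Berestycki and L. Nirenberg, On the method of moving planes and the sliding method. {\em Bol. Soc. Brasil. Mat.} {\bf 22} (1991), 1--37.

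\bibitem{ez} F. Ezanno, Some results about ergodicity in shape for a crystal growth model. {\em Electron. J. Probab.} {\bf 18} (2013), no. 33, 1--20.

\bibitem{gw1} D.J. Gates and M. Westcott, Kinetics of polymer crystallization I. Discrete and continuum models. {\em Proc. Roy. Soc. London Ser. A} {\bf 416} (1988), 443--461.

\bibitem{gw2} D.J. Gates and M. Westcott, Markov models of steady crystal growth. {\em Ann. Appl. Probab.} {\bf 3} (1993), 339--355.

\bibitem{gb} G.H. Gilmer and P. Bennema, Simulation of crystal growth with surface diffusion. {\em J. Appl. Phys.} {\bf 43} (1972), 1347--1360.

\bibitem{li} B. Lins, A unified approach to nonlinear Perron-Frobenius theory. arXiv:2111.01219.

\bibitem{mt} S.P. Meyn and R.L. Tweedie, {\em Markov Chains and Stochastic Stability.} Springer, London, 1993.

\end{thebibliography}

\end{document}
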